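\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mas}{\operatorname{Mas}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
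\newcommand{\cZ}{\mathcal{Z}}

\numberwithin{equation}{section}

\title{Exact Renormalized Oscillation Counts for Singular Linear Hamiltonian Pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For singular linear Hamiltonian systems that depend nonlinearly on a spectral parameter, Howard and Sukhtayev showed that a renormalized Maslov index is a lower bound for the number of eigenvalues in a compact interval free of essential spectrum. They obtained equality under additional transversality conditions at the singular endpoints. We prove that the index always equals the number of eigenvalues in the open interval. The result holds in the limit-point, limit-circle and intermediate cases, and it requires no differentiability of the coefficients in the spectral parameter. We also allow the interval to contain essential spectrum or to end at the edge of a gap. When one endpoint is regular and the other is limit-point, we obtain an exact count for every interval from two initial value problems. In general, any two Lagrangian solutions determine the count up to an explicit bounded error. We conclude by proving an accumulation of eigenvalues that had been observed numerically in a model from magnetohydrodynamics.
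\end{abstract}

\section{Introduction}\label{introduction}

Eigenvalue problems that are nonlinear in the spectral parameter occur in the stability theory of hydraulic shocks, in quantum mechanics with energy-dependent potentials, and in magnetohydrodynamics (MHD). As explained by Howard and Sukhtayev \cite{HS25}, problems from all three areas can be brought to the form
\begin{equation}\label{hammy}
Jy'=\BB(x;\lambda)y,\quad x\in(a,b),\quad y(x)\in\CC^{2n},\quad
J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\end{equation}
Here $-\infty\le a<b\le\infty$, the matrix $\BB(x;\lambda)$ is Hermitian and non-decreasing in $\lambda$, and one or both endpoints may be singular.

Let $\ell_a(x;\lambda)$ and $\ell_b(x;\lambda)$ be the subspaces of $\CC^{2n}$ traced out by the solutions that satisfy the boundary condition at $a$ and at $b$, respectively. The main result of \cite{HS25} states that if $[\lambda_1,\lambda_2]$ contains no essential spectrum, then the number of eigenvalues in $[\lambda_1,\lambda_2)$ satisfies
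\begin{equation}\label{HS-inequality}
\cN([\lambda_1,\lambda_2))\ge\sum_{x\in(a,b)}\dim\big(\ell_a(x;\lambda_1)\cap\ell_b(x;\lambda_2)\big).
\end{equation}
The right-hand side is a Maslov index. Equality is proved there under two further conditions, namely
\begin{equation}\label{HS-conditions}
\begin{aligned}
\ell_a(c;\lambda)\cap\ell_b(c;\lambda_2)&=\{0\}\quad\text{for all $c$ near $a$ and all }\lambda\in[\lambda_1,\lambda_2),\\
\ell_a(c;\lambda_1)\cap\ell_b(c;\lambda)&=\{0\}\quad\text{for all $c$ near $b$ and all }\lambda\in[\lambda_1,\lambda_2).
\end{aligned}
\end{equation}
Verifying \eqref{HS-conditions} calls for asymptotic information on solutions that is uniform in $\lambda$. In \cite{HS25} this is obtained for particular equations by Frobenius and WKB expansions.

We have three aims.

\vspace{.1in}
\noindent
1. Replace \eqref{HS-inequality} by an identity that needs neither \eqref{HS-conditions} nor any information on the spectrum in $(\lambda_1,\lambda_2)$.

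\vspace{.1in}
\noindent
2. Obtain a count that uses only solutions issuing from one endpoint.

\vspace{.1in}
\noindent
3. Allow $\lambda_1$ and $\lambda_2$ to lie in the essential spectrum, or at values where the coefficients degenerate, so that accumulation of eigenvalues at the edge of a gap can be decided.

\vspace{.1in}

Renormalized oscillation theory originates with Gesztesy, Simon and Teschl \cite{GST}. For scalar Sturm--Liouville operators their paper contains the prototypes of our results: a two-sided formula, a one-sided formula, and a finiteness criterion in terms of arbitrary solutions. Related results for $2\times2$ systems and for pairs of scalar operators are in \cite{Teschl,RS20,KT}. For matrix systems linear in $\lambda$, Gesztesy and Zinchenko \cite{GZ} proved the two-sided formula in the limit-point case, and Howard and Sukhtayev \cite{HS22} treated all endpoint types. These two formulas are equalities for $\lambda_1,\lambda_2$ in the resolvent set with no essential spectrum between them. Regular problems nonlinear in $\lambda$ are studied in \cite{BKS,HS2,Elyseeva}. The recent work \cite{HPW} expresses the spectral flow of singular Sturm--Liouville families as a Maslov index in the parameter, rather than in $x$. For singular systems nonlinear in $\lambda$, the strongest renormalized count we know of is that of \cite{HS25}. We have not found Theorems \ref{one-sided-theorem} and \ref{edge-theorem} below in the literature for $n>1$, even when $\BB$ is linear in $\lambda$.

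Our method is to show that both sides of the count equal the Morse index of one quadratic form. The form involves $\BB$ only at $\lambda_1$ and $\lambda_2$. For a linear pencil $T-\lambda$ it is a multiple of $\langle(T-\lambda_1)y,(T-\lambda_2)y\rangle$, familiar from the Temple--Kato bounds \cite{Kato}. The key step is an exact additivity property of its index for nonlinear pencils (Lemma \ref{additivity}). We also use the parallel sum of positive operators \cite{AD}, the Birman--Schwinger principle, and the idea from \cite{GST} of gluing solutions at a zero of their Wronskian. For different variational principles for operator functions in gaps, see \cite{LS}.

{\it Plan of the paper}. Section \ref{statements} states the results. Section \ref{pencil-section} collects the properties of the pencil that we need, and Section \ref{form-section} identifies the eigenvalue count with a Morse index. Section \ref{crossing-section} does the same for the crossing count on a compact interval. The theorems are proved in Section \ref{proofs}. In Section \ref{applications} we compare our assumptions with those of \cite{HS25}, show that our bounds are attained, and treat the MHD model.

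{\it Notational conventions}. We write $A^\dagger$ for the Moore--Penrose inverse of a matrix, and $(Jy,z)_a$, $(Jy,z)_b$ for the limits of $z(x)^*Jy(x)$ at $a$ and $b$. The index $\ind q\in\{0,1,\dots,\infty\}$ of a Hermitian form $q$ is the supremum of the dimensions of the subspaces on which $q$ is negative definite. Matrix inequalities between functions of $x$ hold almost everywhere.

\section{Statements of the Main Results}\label{statements}

Let $I\subset\mathbb{R}$ be an interval, and for each $\lambda\in I$ let $\BB(\cdot;\lambda)$ be Hermitian and locally integrable on $(a,b)$. We make three assumptions.

\medskip
{\bf (H1)} There is a locally integrable matrix function $W\ge0$ such that, for all $\lambda<\mu$ in $I$,
\[
\theta(\lambda,\mu)\,W\le\BB(\cdot;\mu)-\BB(\cdot;\lambda)\le\Theta(\lambda,\mu)\,W
\]
with constants $0<\theta(\lambda,\mu)\le\Theta(\lambda,\mu)<\infty$. Moreover, $\Theta(\lambda,\mu)\to0$ when either argument tends to the other.

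\medskip
{\bf (H2)} No non-trivial solution of \eqref{hammy} satisfies $Wy=0$ a.e.\ on an open subinterval of $(a,b)$.

\medskip
By {\bf (H1)}, if {\bf (H2)} holds for one $\lambda\in I$ then it holds for all. Let $\cH=L^2_W(a,b)$, with inner product $\langle f,g\rangle=\int_a^bg^*Wf\,dx$ and with functions of norm zero factored out. Fix $\lambda_0\in I$. Let $\cD_M$ be the space of $y\in\AC_{\loc}$ with $\|y\|<\infty$ and $Jy'-\BB(\cdot;\lambda_0)y=Wf$ for some $f\in\cH$. By {\bf (H1)}, $\cD_M$ does not depend on $\lambda_0$, and we may define $\cT(\lambda):\cD_M\to\cH$ by
\[
Jy'-\BB(\cdot;\lambda)y=W\,\cT(\lambda)y .
\]
Since $W$ may be singular, the class of $y$ in $\cH$ need not determine $y$. Self-adjointness and spectrum therefore refer to the linear relation formed by the pairs $(y,\cT(\lambda)y)\in\cH\times\cH$.

\medskip
{\bf (H3)} We are given a subspace $\cD\subset\cD_M$ on which $\cT(\lambda_0)$ is self-adjoint, and the boundary conditions are separated. That is, if $y\in\cD_M$ agrees near $a$ with one element of $\cD$ and near $b$ with another, then $y\in\cD$.

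\medskip
These assumptions follow from Assumptions {\bf (A)}--{\bf (E)} of \cite{HS25}; see Proposition \ref{comparison}. From now on $\cT(\lambda)$ has domain $\cD$ unless we say otherwise. A function \emph{satisfies the boundary condition at $a$} if it agrees near $a$ with an element of $\cD$. We let $\ell_a(\lambda)$ be the space of solutions of \eqref{hammy} with this property, and $\ell_a(x;\lambda)$ the space of their values at $x$. The same definitions are made at $b$.

\begin{definition}
The essential spectrum $\sess$ of the pencil is the set of $\lambda\in I$ with $0\in\sess(\cT(\lambda))$. For $\Omega\subset I$ we set
\[
\cN(\Omega)=\sum_{\lambda\in\Omega}\dim\ker\cT(\lambda)\quad\text{if }\Omega\cap\sess=\emptyset,
\]
and $\cN(\Omega)=\infty$ otherwise.
\end{definition}

Let $n+r_a$ be the dimension of the space of solutions of $Jy'=(\BB(\cdot;\lambda_0)\pm iW)y$ that are $W$-square integrable near $a$. Lemma \ref{deficiency} shows that $r_a\in\{0,\dots,n\}$ depends neither on the sign nor on $\lambda_0$. The endpoint is \emph{limit-point} if $r_a=0$ and \emph{limit-circle} if $r_a=n$. Regular endpoints, that is, finite endpoints near which $W$ and $\BB(\cdot;\lambda_0)$ are integrable, are limit-circle. Put
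\[
I_a=I\quad\text{if }r_a=n,\qquad I_a=I\setminus\sess\quad\text{if }r_a<n,
\]
and define $r_b$ and $I_b$ in the same way.

\begin{definition}
A \emph{Lagrangian solution at $\lambda$} is an $n$-dimensional space $\ell$ of solutions of \eqref{hammy} with $z^*Jy\equiv0$ for all $y,z\in\ell$. A \emph{frame} for $\ell$ is a $2n\times n$ matrix function whose columns are a basis of $\ell$. If $\ell_j$ is a Lagrangian solution at $\lambda_j$ with frame $\mathbf X_j$, and $\lambda_1<\lambda_2$, we set
\[
\cZ(\ell_1,\ell_2)=\sum_{x\in(a,b)}\dim\big(\ell_1(x)\cap\ell_2(x)\big)
=\sum_{x\in(a,b)}\dim\ker\mathbf X_1(x)^*J\mathbf X_2(x).
\]
Points that contribute to this sum are called \emph{crossing points}.
\end{definition}

We will see that $\ell_a(\lambda)$ is a Lagrangian solution for $\lambda\in I_a$, and likewise at $b$. All counts below take values in $\{0,1,\dots,\infty\}$.

\begin{theorem}\label{main-theorem}
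Let {\bf (H1)}--{\bf (H3)} hold, and let $\lambda_1\in I_a$ and $\lambda_2\in I_b$ with $\lambda_1<\lambda_2$. Then
\[
\cN((\lambda_1,\lambda_2))=\cZ\big(\ell_a(\lambda_1),\ell_b(\lambda_2)\big).
\]
In particular, this holds whenever $\lambda_1,\lambda_2\notin\sess$.
\end{theorem}

Next, let $a$ be regular, and replace the boundary condition there by $\alpha(\lambda)y(a)=0$. As in \cite{HS25}, we take $\alpha\in C^1(I,\CC^{n\times2n})$ with
\begin{equation}\label{alpha-conditions}
\rank\alpha=n,\qquad\alpha J\alpha^*=0,\qquad\alpha J\partial_\lambda\alpha^*\ge0.
\end{equation}
The set $\sess$ is not affected by this change. We write $\cN^\alpha$ for the resulting count, and $\ell_\alpha(\lambda)$ for the Lagrangian solution with $\ell_\alpha(a;\lambda)=\ran J\alpha(\lambda)^*$. The Maslov index $\mas$ is normalized as in \cite[Section 5]{HS25}; see Section \ref{maslov-subsection}.

\begin{theorem}\label{alpha-theorem}
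Let {\bf (H1)}--{\bf (H3)} and \eqref{alpha-conditions} hold with $a$ regular, and let $\lambda_1<\lambda_2$ belong to $I\setminus\sess$. Then
\[
\cN^\alpha((\lambda_1,\lambda_2))=\cZ\big(\ell_\alpha(\lambda_1),\ell_b(\lambda_2)\big)
-\mas\big(\ell_\alpha(a;\cdot),\ell_b(a;\lambda_2);[\lambda_1,\lambda_2]\big).
\]
\end{theorem}

\begin{remark}
Under the hypotheses of \cite{HS25}, $\cZ$ is the Maslov index in $x$ used there \cite[Theorem 2.16]{HS25}. Thus, in each of the inequalities of \cite[Theorems 2.12 and 2.14]{HS25}, the difference between the two sides is exactly the multiplicity of $\lambda_1$ as an eigenvalue. Equality holds if and only if $\lambda_1$ is not an eigenvalue.
\end{remark}

In the remaining theorems the boundary conditions are again independent of $\lambda$. The next one avoids the solutions attached to $b$.

\begin{theorem}\label{one-sided-theorem}
Let {\bf (H1)}--{\bf (H3)} hold, and let $\lambda_1<\lambda_2$ belong to $I_a$. Then
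\[
\cN((\lambda_1,\lambda_2))-r_b\le\cZ\big(\ell_a(\lambda_1),\ell_a(\lambda_2)\big)\le\cN((\lambda_1,\lambda_2)).
\]
In particular, if $a$ is regular or limit-circle and $b$ is limit-point, then
\[
\cN((\lambda_1,\lambda_2))=\cZ\big(\ell_a(\lambda_1),\ell_a(\lambda_2)\big)\quad\text{for all }\lambda_1<\lambda_2\text{ in }I.
\]
\end{theorem}

Finally, let $\hat I$ consist of $I$ and those endpoints of $I$ at which $\BB(\cdot;\lambda)$ has a limit in $L^1_{\loc}$. At such an endpoint we define $\BB$ to be the limit. The upper bound in {\bf (H1)} may fail there. Lagrangian solutions are said to converge if their values at one point $x_0\in(a,b)$ converge in the Lagrangian Grassmannian, which is compact.

\begin{theorem}\label{edge-theorem}
Let {\bf (H1)}--{\bf (H3)} hold, let $\lambda_1<\lambda_2$ belong to $\hat I$, and write $\cN=\cN((\lambda_1,\lambda_2))$. Let $\ell_j$ range over all Lagrangian solutions at $\lambda_j$.

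\smallskip
(i) For every pair $\ell_1,\ell_2$,
\[
\cN-r_a-r_b\le\cZ(\ell_1,\ell_2)\le\cN+2n .
\]

(ii) If $r_a=r_b=0$, then $\cN=\min_{\ell_1,\ell_2}\cZ(\ell_1,\ell_2)$.

\smallskip
(iii) If $\lambda_1\in I_a$ and $r_b=0$, then $\cN=\min_{\ell_2}\cZ(\ell_a(\lambda_1),\ell_2)$.

\smallskip
\noindent
If $\cN<\infty$, the minima are attained when $\ell_2$ is any cluster point of $\ell_b(\mu)$ as $\mu\uparrow\lambda_2$ and, in (ii), $\ell_1$ is any cluster point of $\ell_a(\mu)$ as $\mu\downarrow\lambda_1$.
\end{theorem}

\begin{remark}
By (i), an interval contains only finitely many spectral points if and only if one pair of Lagrangian solutions, and hence every pair, has finitely many crossing points. By (ii), in the limit-point case $(\lambda_1,\lambda_2)$ is free of spectrum if and only if some Wronskian $\mathbf X_1^*J\mathbf X_2$ is invertible throughout $(a,b)$. When $\lambda_2\in\sess$ and $0<r_b<n$, we obtain only the bounds, and not an exact formula in terms of solutions at $\lambda_1$ and $\lambda_2$.
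\end{remark}

\section{The Self-Adjoint Pencil $\cT(\cdot)$}\label{pencil-section}

By {\bf (H1)}, multiplication by $W^\dagger(\BB(\cdot;\lambda)-\BB(\cdot;\lambda_0))$ is a bounded self-adjoint operator $V(\lambda)$ on $\cH$, and
\begin{equation}\label{V-bounds}
\cT(\lambda)=\cT(\lambda_0)-V(\lambda),\qquad
\theta(\lambda,\mu)\le V(\mu)-V(\lambda)\le\Theta(\lambda,\mu)\quad(\lambda<\mu).
\end{equation}
Hence $V$ is norm continuous, and every $\cT(\lambda)$ is self-adjoint on $\cD$.

For $\lambda\in I$, let $\Phi$ be the fundamental matrix of \eqref{hammy} with $\Phi(x_0)=I_{2n}$. Then $\Phi^*J\Phi=J$, and
\begin{equation}\label{variation}
y=\Phi v\ \text{ solves }\ Jy'-\BB(\cdot;\lambda)y=Wf\quad\Longleftrightarrow\quad Jv'=\Phi^*Wf.
\end{equation}
By {\bf (H2)}, $\int_c^d\Phi^*W\Phi\,dx$ is positive definite whenever $a<c<d<b$. This has two consequences. First, $(\|y\|^2+\|\cT(\lambda)y\|^2)^{1/2}$ is a complete norm on $\cD_M$, in which each evaluation $y\mapsto y(x)$ is continuous. These norms are equivalent for different $\lambda$, and closures below refer to them. Second, every vector in $\CC^{2n}$ has the form $\int_c^d\Phi^*Wf\,dx$ with $f\in\cH$ supported in $[c,d]$.

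Fix $[c_0,d_0]\subset(a,b)$. The second consequence lets us steer $y(c_0)$ to $0$ across $[c_0,d_0]$ by a forcing term that is linear in $y(c_0)$. We obtain a bounded cutoff operator $\Pi$ on $\cD_M$ with
\[
\Pi y=y\ \text{ on }(a,c_0],\qquad\Pi y=0\ \text{ on }[d_0,b),
\]
where $\Pi y$ depends only on the restriction of $y$ to $(a,c_0]$. By {\bf (H3)}, $\Pi\cD\subset\cD$.

Integration by parts gives Green's identity
\begin{equation}\label{green}
\langle\cT(\lambda)y,z\rangle-\langle y,\cT(\lambda)z\rangle=(Jy,z)_b-(Jy,z)_a,\qquad y,z\in\cD_M.
\end{equation}
Applying it to $\Pi y$ and $(1-\Pi)y$ shows that $(Jy,z)_a=(Jy,z)_b=0$ for $y,z\in\cD$.

We use the following standard facts; see \cite{LM,BHSW}. Let $\cD_c$ be the space of compactly supported elements of $\cD_M$. Then the relation defined by $\cT(\lambda)$ on $\cD_M$ is the adjoint of the relation it defines on $\cD_c$. Also, a self-adjoint relation is the orthogonal sum of a self-adjoint operator and a purely multivalued part. The spectral theorem for the operator part gives the next two statements.

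\medskip
{\bf (S1)} We have $\lambda\notin\sess$ if and only if $\cT(\lambda):\cD\to\cH$ is Fredholm. In that case $\ran\cT(\lambda)=(\ker\cT(\lambda))^\perp$, and $|\langle\cT(\lambda)y,y\rangle|\le C_\lambda\|\cT(\lambda)y\|^2$ on $\cD$ for some constant $C_\lambda$.

\medskip
{\bf (S2)} If $\lambda\in\sess$ and $\epsilon>0$, then $\cD$ has subspaces of arbitrarily large dimension on which $\|\cT(\lambda)y\|<\epsilon\|y\|$ for all $y\ne0$.

\medskip
Let $\cD_a^0$ be the space of $y\in\cD$ that vanish near $a$. Let $\cD_a(\lambda)$ be the space of $y\in\cD$ that solve \eqref{hammy} near $a$, that is, agree near $a$ with an element of $\ell_a(\lambda)$. Everything that follows applies equally to $b$.

\begin{lemma}\label{deficiency}
The number $r_a$ is well defined and equals the codimension of $\overline{\cD_a^0}$ in $\cD$.
\end{lemma}

\begin{proof}
The boundary form in \eqref{green} has radical $\overline{\cD_c}$. The cutoff $\Pi$ splits $\cD_M/\overline{\cD_c}$ into an orthogonal sum $\beta_a\oplus\beta_b$ of non-degenerate spaces, one for each endpoint. For the problem on $(a,c)$, whose right endpoint is regular, the corresponding quotient is $\beta_a\oplus\CC^{2n}$. By von Neumann's formula, the signature of $i$ times the boundary form on this quotient is the pair of deficiency indices. These are the two dimensions used to define $r_a$, and they are at most $2n$.

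By {\bf (H3)}, $\cD/\overline{\cD_c}=L_a\oplus L_b$, where $L_a$ is its own annihilator in $\beta_a$. So $\beta_a$ has signature $(r,r)$ with $r=\dim L_a$, and both deficiency indices equal $n+r$. Finally, $\overline{\cD_a^0}$ is the preimage of $L_b$, so its codimension in $\cD$ is $r$. This codimension does not depend on $\lambda_0$.
\end{proof}

\begin{lemma}\label{density}
If $\lambda\in I_a$, then $\ell_a(\lambda)$ is a Lagrangian solution and $\cD_a(\lambda)$ is dense in $\cD$.
\end{lemma}

\begin{proof}
Suppose first that $\lambda\notin\sess$, and identify solutions with their values at $x_0$. For $y,z\in\ell_a(\lambda)$, the constant $z^*Jy$ equals $(Jy,z)_a=0$. So $\ell_a=\ell_a(\lambda)$ is isotropic, and so is $\ell_b=\ell_b(\lambda)$. Put $\cK=\ker\cT(\lambda)=\ell_a\cap\ell_b$.

Let $w\in\CC^{2n}$ be orthogonal to $\ell_a\cap\ell_b$, and write $w=\int\Phi^*Wf\,dx$ with $f$ compactly supported. Then $f\perp\cK$ in $\cH$, so $f=\cT(\lambda)y$ for some $y\in\cD$ by {\bf (S1)}. This $y$ agrees with elements of $\ell_a$ and $\ell_b$ near the respective endpoints, and \eqref{variation} gives $w\in J(\ell_a+\ell_b)$. Hence
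\[
2n-\dim(\ell_a\cap\ell_b)\le\dim(\ell_a+\ell_b),
\]
that is, $\dim\ell_a+\dim\ell_b\ge2n$. Both spaces therefore have dimension $n$.

Since $\cK$ is finite dimensional, the compactly supported elements of $\cK^\perp$ are dense in $\cK^\perp$. The map $\cT(\lambda):\cD\to\cK^\perp$ is bounded and onto, hence open. The preimage of this dense set is thus dense in $\cD$, and it lies in $\cD_a(\lambda)$.

Now suppose that $r_a=n$. The fundamental matrices $\Phi_\pm$ of $Jy'=(\BB(\cdot;\lambda)\pm iW)y$, normalized at $x_0$, are $W$-square integrable near $a$. Writing $\Phi=\Phi_+C$, we get $JC'=-i\Phi_-^*W\Phi_+C$, whose coefficient is integrable near $a$. So $C$ is bounded there, and $\Phi$ is $W$-square integrable near $a$.

By \eqref{variation}, every $y=\Phi v\in\cD_M$ then has a limit $v(a)$, and the form $(Jy,z)_a$ is the standard symplectic form of these limits. The boundary condition at $a$ therefore reads $v(a)\in L$ for a Lagrangian subspace $L$, and $\ell_a(\lambda)=\Phi L$.

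Given $y=\Phi v\in\cD$ and $c<c_0$, put $v_c=v(a)$ on $(a,c]$ and $v_c=v-v(c)+v(a)$ on $[c,c_0]$. As $c\to a$, we have $v_c\to v$ uniformly. The forcing term of $\Phi v_c$ is $\chi_{(c,c_0)}\cT(\lambda)y$, which converges to $\cT(\lambda)y$ in $L^2_W(a,c_0)$. So the functions $\Pi(\Phi v_c)+(1-\Pi)y\in\cD_a(\lambda)$ converge to $y$.
\end{proof}

\begin{lemma}\label{gluing}
Let $\cE_a$ be $\cD_a^0$ or $\cD_a(\lambda)$, and let $\cE_b$ be $\cD_b^0$ or $\cD_b(\mu)$. Then $\overline{\cE_a\cap\cE_b}=\overline{\cE_a}\cap\overline{\cE_b}$.
\end{lemma}

\begin{proof}
If $y_k\in\cE_a$ and $z_k\in\cE_b$ both converge to $y$, then $\Pi y_k+(1-\Pi)z_k$ belongs to $\cE_a\cap\cE_b$ and converges to $y$. The other inclusion is clear.
\end{proof}

\section{The Eigenvalue Count as a Morse Index}\label{form-section}

For $\lambda<\mu$ in $I$, the operator $\Delta=V(\mu)-V(\lambda)$ is positive and boundedly invertible. Since $\cT(\mu)=\cT(\lambda)-\Delta$, the expression
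\begin{equation}\label{form}
\begin{aligned}
q_{\lambda\mu}(y)&=\langle\Delta^{-1}\cT(\lambda)y,\cT(\mu)y\rangle\\
&=\langle\Delta^{-1}\cT(\lambda)y,\cT(\lambda)y\rangle-\langle\cT(\lambda)y,y\rangle\\
&=\langle\Delta^{-1}\cT(\mu)y,\cT(\mu)y\rangle+\langle\cT(\mu)y,y\rangle
\end{aligned}
\end{equation}
defines a continuous Hermitian form on $\cD$. We set $\nu(\lambda,\mu)=\ind q_{\lambda\mu}$. The elementary properties of the index that we use are listed in Lemma \ref{index-lemma} of the appendix.

\begin{lemma}\label{additivity}
Let $\lambda<s<\mu$ belong to $I$.

(i) If $s\notin\sess$, then $\nu(\lambda,\mu)=\nu(\lambda,s)+\dim\ker\cT(s)+\nu(s,\mu)$.

(ii) If $s\in\sess$, then $\nu(\lambda,\mu)=\infty$.
\end{lemma}

\begin{proof}
Write $T=\cT(s)$, $P=V(s)-V(\lambda)$ and $Q=V(\mu)-V(s)$. Then $\Delta=P+Q$, $\cT(\lambda)=T+P$ and $\cT(\mu)=T-Q$.

(i) On the space
\[
\cX=\{(y,f,g)\in\cD\times\cH\times\cH:\ Ty=f+g\}
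\]
consider the form
\[
p(y,f,g)=\langle P^{-1}f,f\rangle+\langle Q^{-1}g,g\rangle+\re\langle f-g,y\rangle .
\]
We compute its index in two ways.

First, put $h=\cT(\lambda)y=(f+Py)+g$. Expanding the first term below shows that
\[
p(y,f,g)=\langle P^{-1}(f+Py),f+Py\rangle+\langle Q^{-1}g,g\rangle-\langle h,y\rangle .
\]
We can parametrize $\cX$ bijectively by $(y,w)\in\cD\times\cH$ through
\[
f+Py=P\Delta^{-1}h+w,\qquad g=Q\Delta^{-1}h-w .
\]
The cross terms cancel, leaving $p=q_{\lambda\mu}(y)+\langle(P^{-1}+Q^{-1})w,w\rangle$. Therefore $\ind p=\nu(\lambda,\mu)$.

Second, let $\cK=\ker T$ and $\cX_0=\{(y_0,0,0):y_0\in\cK\}$. The form $p$ vanishes on $\cX_0$. Since $f+g\perp\cK$, the $p$-product of $(y,f,g)\in\cX$ with $(y_0,0,0)$ is
\[
\tfrac12\langle f-g,y_0\rangle=\langle f,y_0\rangle .
\]
Testing with $(0,y_0,-y_0)$ shows that no non-zero element of $\cX_0$ is $p$-orthogonal to all of $\cX$. The $p$-orthogonal complement of $\cX_0$ is $\cX_1=\{(y,f,g)\in\cX:f\perp\cK\}$. By Lemma \ref{index-lemma}(iii),
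\[
\ind p=\dim\cK+\ind p|_{\cX_1}.
\]
Because $\ran T=\cK^\perp$, the map $(y_1,y_2)\mapsto(y_1+y_2,Ty_1,Ty_2)$ takes $\cD\times\cD$ onto $\cX_1$. By \eqref{form},
\[
p(y_1+y_2,Ty_1,Ty_2)=q_{\lambda s}(y_1)+q_{s\mu}(y_2)
+\re\big(\langle Ty_1,y_2\rangle-\langle Ty_2,y_1\rangle\big),
\]
and the last term is zero because $T$ is symmetric. Hence $\ind p|_{\cX_1}=\nu(\lambda,s)+\nu(s,\mu)$.

(ii) The operator $Q\Delta^{-1}P=(P^{-1}+Q^{-1})^{-1}$ is bounded below by some $c>0$. If $\|Ty\|\le\epsilon\|y\|$ with $\epsilon\le1$, then
\[
q_{\lambda\mu}(y)=\langle\Delta^{-1}(Ty+Py),Ty-Qy\rangle\le(-c+C\epsilon)\|y\|^2,
\]
with $C$ independent of $y$ and $\epsilon$. The claim follows from {\bf (S2)}.
\end{proof}

\begin{proposition}\label{spectral-index}
For all $\lambda_1<\lambda_2$ in $I$, we have $\nu(\lambda_1,\lambda_2)=\cN((\lambda_1,\lambda_2))$.
\end{proposition}

\begin{proof}
By Lemma \ref{additivity}(ii), we may assume that $(\lambda_1,\lambda_2)\cap\sess=\emptyset$.

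Let $s\notin\sess$. We have $\langle\Delta^{-1}h,h\rangle\ge\|h\|^2/\|\Delta\|$. So {\bf (S1)} and \eqref{form} show that $q_{st}\ge0$ for $t>s$, and $q_{ts}\ge0$ for $t<s$, as soon as $C_s\|V(t)-V(s)\|\le1$. This holds for all $t$ near $s$.

Now let $\lambda_1<\mu_1<\mu_2<\lambda_2$. By compactness there is a partition $\mu_1=s_0<\dots<s_N=\mu_2$ with $\nu(s_{j-1},s_j)=0$ for every $j$. Lemma \ref{additivity}(i) shows that the intervals $(s_{j-1},s_j)$ contain no eigenvalues, and that
\[
\nu(\mu_1,\mu_2)=\sum_{j=1}^{N-1}\dim\ker\cT(s_j)=\cN((\mu_1,\mu_2)).
\]
The same lemma gives $\nu(\mu_1,\mu_2)\le\nu(\lambda_1,\lambda_2)$. Conversely, $q_{\mu_1\mu_2}\to q_{\lambda_1\lambda_2}$ as $\mu_j\to\lambda_j$, by \eqref{V-bounds}. So a finite-dimensional subspace on which $q_{\lambda_1\lambda_2}$ is negative definite has the same property for $q_{\mu_1\mu_2}$ when each $\mu_j$ is close to $\lambda_j$. Hence
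\[
\nu(\lambda_1,\lambda_2)=\sup\nu(\mu_1,\mu_2)=\cN((\lambda_1,\lambda_2)).\qedhere
\]
\end{proof}

\section{Crossing Points and the Maslov Index}\label{crossing-section}

\subsection{The Form on a Compact Interval}

In this subsection only {\bf (H1)} and {\bf (H2)} are used. Let $\lambda_1<\lambda_2$ belong to $\hat I$, and write $\BB_j=\BB(\cdot;\lambda_j)$ and $S=\BB_2-\BB_1\ge0$. We note that
\begin{equation}\label{definite}
Sy=0\text{ a.e.\ on an open interval},\ \ Jy'=\BB_jy\text{ there}\quad\Longrightarrow\quad y=0\text{ there}.
\end{equation}
Indeed, for $\mu\in(\lambda_1,\lambda_2)$ we have $0\le\BB(\cdot;\mu)-\BB_1\le S$, so such a $y$ solves \eqref{hammy} at $\mu$. Also $S\ge\theta W$ for some $\theta>0$, so $Wy=0$, and {\bf (H2)} applies.

For an absolutely continuous function $y$, define at almost every $x$
\begin{equation}\label{sup-formula}
e_{\lambda_1\lambda_2}[y]=\sup_{z\in\CC^{2n}}\Big\{\re\big((2z-y)^*Jy'\big)+(z-y)^*\BB_1(z-y)-z^*\BB_2z\Big\}.
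\end{equation}
Put $h_j=Jy'-\BB_jy$. The expression in braces is $2\re z^*h_1-z^*Sz-\re y^*h_1$. So the supremum is infinite unless $h_1\in\ran S$, in which case
\begin{equation}\label{density-formula}
e_{\lambda_1\lambda_2}[y]=h_1^*S^\dagger h_1-\re y^*h_1=h_2^*S^\dagger h_2+\re y^*h_2 .
\end{equation}
Three properties follow.

\medskip
{\bf (E1)} $e_{\lambda_1\lambda_2}[y]=0$ wherever $y$ solves \eqref{hammy} at $\lambda_1$ or at $\lambda_2$.

\medskip
{\bf (E2)} $e_{\lambda_1\lambda_2}[y]\le e_{\mu_1\mu_2}[y]$ if $\lambda_1\le\mu_1<\mu_2\le\lambda_2$. This is read off from \eqref{sup-formula}.

\medskip
{\bf (E3)} If $\lambda_1,\lambda_2\in I$ and $y\in\cD$, then $q_{\lambda_1\lambda_2}(y)=\int_a^be_{\lambda_1\lambda_2}[y]\,dx$. This holds because $\Delta^{-1}$ is multiplication by $S^\dagger W$.

\medskip
Let $\ell_j$ be a Lagrangian solution at $\lambda_j$, and let $[c,d]\subset(a,b)$. We denote by $\mathcal A_{c,d}$ the space of $y\in\AC[c,d]$ such that
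\[
y(c)\in\ell_1(c),\qquad y(d)\in\ell_2(d),\qquad q^{c,d}(y):=\int_c^de_{\lambda_1\lambda_2}[y]\,dx<\infty .
\]
The last condition means that $h_1=S^{1/2}u$ for some $u\in L^2((c,d),\CC^{2n})$. If $\lambda_1,\lambda_2\in I$, it is equivalent to $h_1=Wf$ with $f\in L^2_W(c,d)$.

The next lemma is a Morse index theorem. It is closely related to the regular renormalized counts in \cite{GZ,HS2}. We include a proof because the argument also gives Lemma \ref{semicontinuity}.

\begin{lemma}\label{morse}
The points that are not crossing points are dense in $(a,b)$. If $d$ is such a point, then
\[
\ind q^{c,d}\big|_{\mathcal A_{c,d}}=\sum_{c<x<d}\dim\big(\ell_1(x)\cap\ell_2(x)\big)<\infty .
\]
In particular, $\cZ(\ell_1,\ell_2)$ is the supremum of these indices.
\end{lemma}

\begin{proof}
Suppose that an open interval consists of crossing points. Near a point of it where $\dim(\ell_1\cap\ell_2)$ is smallest, this dimension is constant. On a smaller interval, the intersection therefore has an absolutely continuous frame $Z=\mathbf X_1C_1=\mathbf X_2C_2$, and
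\[
JZ'=\BB_jZ+J\mathbf X_jC_j',\qquad j=1,2.
\]
Since $Z^*J\mathbf X_j=0$, we get $Z^*SZ=0$ and hence $SZ=0$. It follows that $\mathbf X_1C_1'=\mathbf X_2C_2'=ZA$ for a locally integrable matrix $A$. If $v\ne0$ solves $v'=-Av$, then $y=Zv$ solves $Jy'=\BB_1y$ and $Sy=0$. This contradicts \eqref{definite} and proves the first claim.

Now let $\ell_1(d)\cap\ell_2(d)=\{0\}$. For $u\in L^2(c,d)$, the problem
\begin{equation}\label{bvp}
Jy'-\BB_1y=S^{1/2}u,\qquad y(c)\in\ell_1(c),\qquad y(d)\in\ell_2(d)
\end{equation}
has only the trivial solution when $u=0$. By variation of constants, it has a unique solution $y=\int_c^dG(\cdot,\xi)S^{1/2}(\xi)u(\xi)\,d\xi$, with a bounded kernel $G$. Put $Ku=S^{1/2}y$. The operator $K$ is Hilbert--Schmidt, and it is self-adjoint by Green's identity. If $u_0$ is the pointwise projection of $u$ onto $\ker S$, then
\[
\langle(1-K)u,u\rangle_{L^2}=q^{c,d}(y)+\|u_0\|_{L^2}^2 .
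\]
So the index of $q^{c,d}$ on $\mathcal A_{c,d}$ is the number of eigenvalues of $K$ greater than $1$.

For $t\in[c,d]$, put $K_t=\chi_{(t,d)}K\chi_{(t,d)}$. For $t<d$, the equation $K_tu=u$ says that $u=\chi_{(t,d)}S^{1/2}y$, where $y$ agrees with an element of $\ell_1$ on $[c,t]$ and with an element of $\ell_2$ on $[t,d]$. Here $u$ determines $y$ by \eqref{bvp}, and $y$ is determined by $y(t)$. Hence
\begin{equation}\label{multiplicity}
\dim\ker(K_t-1)=\dim\big(\ell_1(t)\cap\ell_2(t)\big).
\end{equation}
Let $\kappa_1(t)\ge\kappa_2(t)\ge\cdots$ be the positive eigenvalues of $K_t$, followed by zeros if there are only finitely many. Since $K$ is compact, these functions are continuous. They are non-increasing by the min--max principle, and they vanish at $t=d$.

Each $\kappa_j$ takes the value $1$ at most once. Indeed, suppose that $\kappa_j(t)=\kappa_j(t')=1$ with $t<t'$. The operator $K_t$ has fewer than $j$ eigenvalues above $1$. So the span of the first $j$ eigenvectors of $K_{t'}$ contains some $u\ne0$ that is orthogonal to the corresponding eigenvectors of $K_t$. As $\langle K_tu,u\rangle=\langle K_{t'}u,u\rangle\ge\|u\|^2$, we must have $K_tu=u$. But $u=0$ on $(t,t')$, so $Sy=0$ there. By \eqref{definite}, $y(t)=0$. Then $y\equiv0$ and $u=0$, a contradiction.

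Thus $\kappa_j$ takes the value $1$ in $(c,d)$ if and only if $\kappa_j(c)>1$, and it then does so exactly once. Summing \eqref{multiplicity} over $t\in(c,d)$ completes the proof.
\end{proof}

\begin{lemma}\label{semicontinuity}
For $j=1,2$, let $\lambda_j^k\to\lambda_j$ in $\hat I$, and let $\ell_j^k$ be Lagrangian solutions at $\lambda_j^k$ that converge to $\ell_j$. Then
\[
\cZ(\ell_1,\ell_2)\le\liminf_{k\to\infty}\cZ(\ell_1^k,\ell_2^k).
\]
\end{lemma}

\begin{proof}
Fix $[c,d]$ with $\ell_1(d)\cap\ell_2(d)=\{0\}$. The coefficients converge in $L^1_{\loc}$, so the fundamental matrices and the planes $\ell^k_j(x)$ converge locally uniformly. For large $k$, therefore, $d$ is not a crossing point of $\ell_1^k,\ell_2^k$, and the kernels in \eqref{bvp} satisfy $G_k\to G$ uniformly. In the matrix operator norm we have $|S_k^{1/2}-S^{1/2}|^2\le|S_k-S|$, so $S_k^{1/2}\to S^{1/2}$ in $L^2(c,d)$. Hence the corresponding operators converge to $K$ in Hilbert--Schmidt norm. The number of eigenvalues greater than $1$ is lower semicontinuous under this convergence. Apply Lemma \ref{morse} and let $[c,d]$ exhaust $(a,b)$.
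\end{proof}

\subsection{The Maslov Index}\label{maslov-subsection}

The Maslov index is needed only for Theorem \ref{alpha-theorem}. For continuous paths of Lagrangian planes with frames $\binom{X_j}{Y_j}$, it is defined in \cite[Section 5]{HS25} as the spectral flow through $-1$ of the unitary matrix
\[
\tilde W=-(X_1+iY_1)(X_1-iY_1)^{-1}(X_2-iY_2)(X_2+iY_2)^{-1}.
\]
Counterclockwise arrivals at $-1$ count $+1$, and clockwise departures count $-1$. The index is additive under concatenation and invariant under homotopies with fixed endpoints. Rotating both planes by $e^{\phi J}$ leaves $\tilde W$ unchanged.

We use the standard localization formula (cf.\ \cite{RS93}). If the two planes are the graphs $\ran\binom{I_n}{M_j}$ of Hermitian matrices throughout $[s,t]$, then
\begin{equation}\label{localization}
\mas(\ell_1,\ell_2;[s,t])=\ind\big(M_1(s)-M_2(s)\big)-\ind\big(M_1(t)-M_2(t)\big).
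\end{equation}
To check the conventions, deform the pair to $(M_1-M_2,0)$ through the pairs $(M_1-\tau M_2,(1-\tau)M_2)$, which preserves all intersection dimensions. The eigenvalues of $\tilde W$ are then $-e^{2i\arctan m}$, where $m$ runs over the eigenvalues of $M_1-M_2$.

\section{Proofs of the Main Theorems}\label{proofs}

We begin with a lower bound for the crossing count that is common to the theorems.

\begin{proposition}\label{lower-bound}
Let $\lambda_1<\lambda_2$ belong to $\hat I$, and let $\ell_j$ be a Lagrangian solution at $\lambda_j$. Put $\delta_a=0$ if $\lambda_1\in I_a$ and $\ell_1=\ell_a(\lambda_1)$, and $\delta_a=r_a$ otherwise. Put $\delta_b=0$ if $\lambda_2\in I_b$ and $\ell_2=\ell_b(\lambda_2)$, and $\delta_b=r_b$ otherwise. Then
\[
\cN((\lambda_1,\lambda_2))\le\cZ(\ell_1,\ell_2)+\delta_a+\delta_b .
\]
\end{proposition}

\begin{proof}
Choose $\mu_1<\mu_2$ in $I\cap[\lambda_1,\lambda_2]$, with $\mu_j=\lambda_j$ whenever $\lambda_j\in I$. Let $\cE_a=\cD_a(\lambda_1)$ in the first case of the definition of $\delta_a$, and $\cE_a=\cD_a^0$ in the second. Define $\cE_b$ likewise. By Lemmas \ref{deficiency}--\ref{gluing}, the closure of $\cE_a\cap\cE_b$ has codimension at most $\delta_a+\delta_b$ in $\cD$. Proposition \ref{spectral-index} and Lemma \ref{index-lemma}(ii) give
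\begin{equation}\label{core-step}
\cN((\mu_1,\mu_2))\le\ind q_{\mu_1\mu_2}\big|_{\cE_a\cap\cE_b}+\delta_a+\delta_b .
\end{equation}

Let $E\subset\cE_a\cap\cE_b$ be a finite-dimensional subspace on which $q_{\mu_1\mu_2}$ is negative definite. Choose $c$ near $a$, and a non-crossing point $d$ near $b$, so that each $y\in E$ agrees with an element of $\ell_1$ on $(a,c]$ and with an element of $\ell_2$ on $[d,b)$. These elements may be zero, and they are zero at an endpoint for which $\mu_j\ne\lambda_j$. By {\bf (E1)}, $e_{\mu_1\mu_2}[y]=0$ outside $[c,d]$. By {\bf (E2)} and {\bf (E3)}, for $0\ne y\in E$,
\[
q^{c,d}(y)\le\int_c^de_{\mu_1\mu_2}[y]\,dx=q_{\mu_1\mu_2}(y)<0 .
\]
So restriction to $[c,d]$ maps $E$ injectively onto a negative subspace of $\mathcal A_{c,d}$. By Lemma \ref{morse}, $\dim E\le\cZ(\ell_1,\ell_2)$. Insert this in \eqref{core-step} and let $\mu_j\to\lambda_j$.
\end{proof}

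\subsection{Proof of Theorem \ref{main-theorem}}

Take $\ell_1=\ell_a(\lambda_1)$ and $\ell_2=\ell_b(\lambda_2)$. Proposition \ref{lower-bound} gives $\cN((\lambda_1,\lambda_2))\le\cZ(\ell_1,\ell_2)$.

Conversely, extend each $y\in\mathcal A_{c,d}$ by an element of $\ell_1$ on $(a,c]$ and by an element of $\ell_2$ on $[d,b)$. The extension belongs to $\cD$ by {\bf (H3)}. By {\bf (E1)} and {\bf (E3)}, it satisfies $q_{\lambda_1\lambda_2}(y)=q^{c,d}(y)$. Lemma \ref{morse} and Proposition \ref{spectral-index} now give
\[
\cZ(\ell_1,\ell_2)\le\nu(\lambda_1,\lambda_2)=\cN((\lambda_1,\lambda_2)).
\]
\hfill$\square$

\subsection{Proof of Theorem \ref{alpha-theorem}}

For a Lagrangian plane $\gamma$, let $\cD^\gamma$ be the space of $y\in\cD_M$ that satisfy $y(a)\in\gamma$ and the given boundary condition at $b$. This space satisfies {\bf (H3)}. All the spaces $\cD^\gamma$ share a subspace of codimension $n$, so by {\bf (S1)} they have the same $\sess$.

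Let $\cN^1$ be the count for the boundary condition frozen at $\alpha(\lambda_1)$. Theorem \ref{main-theorem} gives
\[
\cN^1((\lambda_1,\lambda_2))=\cZ(\ell_\alpha(\lambda_1),\ell_b(\lambda_2)).
\]
If $(\lambda_1,\lambda_2)$ meets $\sess$, both sides of the asserted identity are therefore infinite. We may thus assume that $[\lambda_1,\lambda_2]\cap\sess=\emptyset$.

{\it Monotonicity}. Fix $\lambda_*\in[\lambda_1,\lambda_2]$. After a rotation $e^{\phi J}$ of the boundary values at $a$, the plane $\gamma=\{0\}\oplus\CC^n$ is transversal to $\ell_b(a;\lambda_*)$, $\ell_\alpha(a;\lambda_*)$ and $\ell_\alpha(a;\lambda_1)$. Then $\cT(\lambda_*):\cD^\gamma\to\cH$ is invertible by {\bf (S1)}. So $\cT(\lambda)$ has a norm-continuous inverse $R(\lambda):\cH\to\cD^\gamma$ for $\lambda$ near $\lambda_*$.

Given $v\in\CC^n$, let $y_*\in\ell_b(\lambda_*)$ have boundary value with first component $v$. Then
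\[
y_\lambda=y_*+R(\lambda)\big(V(\lambda)-V(\lambda_*)\big)y_*
\]
belongs to $\ell_b(\lambda)$, has the same first component at $a$, and depends continuously on $\lambda$. Thus $\ell_b(a;\lambda)$ is the graph of a continuous Hermitian matrix $M_b(\lambda)$.

For $\lambda<\mu$ near $\lambda_*$ and $\Delta=V(\mu)-V(\lambda)$, we have $y_\lambda=y_\mu-R(\lambda)\Delta y_\mu$. Green's identity gives
\[
v^*\big(M_b(\mu)-M_b(\lambda)\big)v=\langle\Delta y_\mu,y_\lambda\rangle
\ge\big(1-\|R(\lambda)\|\,\|\Delta\|\big)\langle\Delta y_\mu,y_\mu\rangle>0
\]
for $v\ne0$. So $M_b$ is strictly increasing near $\lambda_*$.

Also $\ell_\alpha(a;\lambda)$ is the graph of some $M_\alpha(\lambda)$. Writing its rotated frame as $\binom{I_n}{M_\alpha}C$, we find $\alpha J\partial_\lambda\alpha^*=-C^*M_\alpha'C$. Hence $M_\alpha$ is non-increasing. It follows that the ordered eigenvalues of $M_\alpha(\lambda)-M_b(\lambda)$ are strictly decreasing, and so are those of $M_\alpha(\lambda_1)-M_b(\lambda)$. By \eqref{localization} and additivity,
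\begin{align*}
\mas\big(\ell_\alpha(a;\cdot),\ell_b(a;\cdot);[\lambda_1,\lambda_2]\big)&=-\cN^\alpha([\lambda_1,\lambda_2)),\\
\mas\big(\ell_\alpha(a;\lambda_1),\ell_b(a;\cdot);[\lambda_1,\lambda_2]\big)&=-\cN^1([\lambda_1,\lambda_2)).
\end{align*}

{\it Homotopy}. We now use the triangle argument of \cite[Section 6.1]{HS25}. Homotopy invariance for the pair $(\ell_\alpha(a;s),\ell_b(a;t))$ on the triangle $\lambda_1\le s\le t\le\lambda_2$ gives
\[
\cN^\alpha([\lambda_1,\lambda_2))=\cN^1([\lambda_1,\lambda_2))
-\mas\big(\ell_\alpha(a;\cdot),\ell_b(a;\lambda_2);[\lambda_1,\lambda_2]\big).
\]
The two problems have the same kernel at $\lambda_1$. Subtracting its dimension from both sides finishes the proof.
\hfill$\square$

\subsection{Proof of Theorem \ref{one-sided-theorem}}

Take $\ell_j=\ell_a(\lambda_j)$. The lower bound follows from Proposition \ref{lower-bound}.

For the upper bound, extend $y\in\mathcal A_{c,d}$ to $(a,d]$ by an element of $\ell_a(\lambda_1)$. Let $z\in\ell_a(\lambda_2)$ satisfy $z(d)=y(d)$. Put $\tilde y=y-z$ on $(a,d]$ and $\tilde y=0$ on $[d,b)$. Then $\tilde y\in\cD$, and $\tilde y$ depends linearly on $y$.

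On $(a,d)$, the functions $y$ and $\tilde y$ have the same $h_2=Jy'-\BB_2y$. By \eqref{density-formula}, {\bf (E1)} and {\bf (E3)},
\[
q_{\lambda_1\lambda_2}(\tilde y)=q^{c,d}(y)-\re\int_a^dz^*h_2\,dx .
\]
Since $z$ solves \eqref{hammy} at $\lambda_2$, the integral equals $z(d)^*Jy(d)-(Jy,z)_a$. The first term vanishes because $y(d)=z(d)\in\ell_a(d;\lambda_2)$. The second vanishes because $y$ and $z$ both satisfy the boundary condition at $a$. So $q_{\lambda_1\lambda_2}(\tilde y)=q^{c,d}(y)$. Lemma \ref{morse} and Proposition \ref{spectral-index} give $\cZ(\ell_1,\ell_2)\le\cN((\lambda_1,\lambda_2))$.
\hfill$\square$

\subsection{Proof of Theorem \ref{edge-theorem}}

Proposition \ref{lower-bound} gives the lower bound in (i). It also shows that $\cN\le\cZ$ for every pair allowed in (ii) and (iii).

For the upper bound in (i), suppose first that $\lambda_1,\lambda_2\in I$. The functions with $y(c)=y(d)=0$ form a subspace of codimension at most $2n$ in $\mathcal A_{c,d}$. Extension by zero maps this subspace into $\cD$ and preserves the form. Hence
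\[
\cZ(\ell_1,\ell_2)\le\nu(\lambda_1,\lambda_2)+2n=\cN+2n .
\]
In general, take $\mu_j^k\in(\lambda_1,\lambda_2)$ with $\mu_j^k\to\lambda_j$. Let $\ell_j^k$ be the Lagrangian solution at $\mu_j^k$ with $\ell_j^k(x_0)=\ell_j(x_0)$. Then $\cZ(\ell_1^k,\ell_2^k)\le\cN+2n$ for large $k$, and Lemma \ref{semicontinuity} applies.

It remains to show that the minima are attained, and we may assume that $\cN<\infty$. Then $(\lambda_1,\lambda_2)\cap\sess=\emptyset$, so $\ell_a(\mu)$ and $\ell_b(\mu)$ are Lagrangian solutions for all $\mu\in(\lambda_1,\lambda_2)$. Cluster points exist by compactness. Let $\ell_b(\mu_2^k)\to\ell_2$ with $\mu_2^k\uparrow\lambda_2$. In case (ii), let $\ell_a(\mu_1^k)\to\ell_1$ with $\mu_1^k\downarrow\lambda_1$. In case (iii), put $\mu_1^k=\lambda_1$ and $\ell_1=\ell_a(\lambda_1)$. Lemma \ref{semicontinuity} and Theorem \ref{main-theorem} give
\[
\cZ(\ell_1,\ell_2)\le\liminf_{k\to\infty}\cN((\mu_1^k,\mu_2^k))\le\cN .
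\]
\hfill$\square$

\section{Applications}\label{applications}

\subsection{Verification of Assumptions {\bf (H1)} through {\bf (H3)}}

\subsubsection{The Setting of Howard and Sukhtayev}

We recall the relevant parts of the assumptions of \cite{HS25}, writing $W_\lambda=\partial_\lambda\BB(\cdot;\lambda)$. Assumption {\bf (A)} gives $W_\lambda\ge0$, with a locally integrable bound that is uniform in $\lambda$. Assumption {\bf (B)} is {\bf (H2)} with the weight $W_\lambda$. Assumption {\bf (C)} makes the spaces $L^2_{W_\lambda}$ equivalent. Assumption {\bf (E)} provides, for $\lambda$ near any $\lambda_*\in I$, a factorization
\[
\BB(\cdot;\lambda)-\BB(\cdot;\lambda_*)=W_{\lambda_*}\cE(\lambda).
\]
Here the multiplication operator $\cE(\lambda)$ tends to $0$ as $\lambda\to\lambda_*$, and it is continuously differentiable both pointwise and in operator norm. Under {\bf (A)}--{\bf (D)}, self-adjoint domains are constructed in \cite[Lemma 2.7]{HS25} by imposing a condition at each endpoint separately.

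\begin{proposition}\label{comparison}
Assumptions {\bf (A)}--{\bf (E)} of \cite{HS25} imply {\bf (H1)}--{\bf (H3)}, with $W=W_{\lambda_0}$ and with the domains just mentioned. The eigenvalues, their multiplicities and the essential spectrum are the same as in \cite{HS25}.
\end{proposition}

\begin{proof}
For bounded $f$ of compact support, the inner product of $\cE(\lambda)f$ and $f$ in $L^2_{W_{\lambda_*}}$ is
\[
\int_a^bf^*\big(\BB(x;\lambda)-\BB(x;\lambda_*)\big)f\,dx .
\]
By {\bf (A)}, we may differentiate under the integral sign at $\lambda_*$. Since such $f$ are dense, $\cE'(\lambda_*)$ is the identity. Thus $\cE(\lambda)/(\lambda-\lambda_*)\to1$ in operator norm. Testing with constant vectors times indicator functions, we obtain, for $\lambda\ne\lambda_*$ near $\lambda_*$,
\[
\tfrac12W_{\lambda_*}\le\frac{\BB(\cdot;\lambda)-\BB(\cdot;\lambda_*)}{\lambda-\lambda_*}\le2W_{\lambda_*}.
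\]
By {\bf (C)}, $W_{\lambda_*}$ lies between two positive multiples of $W$. Adding these estimates along a finite partition of $[\lambda,\mu]$ gives {\bf (H1)}. Assumptions {\bf (H2)} and {\bf (H3)} are immediate.

Finally, replacing $W$ by the equivalent weight $W_\lambda$ composes $\cT(\lambda)$ with a boundedly invertible operator. This changes neither its kernel nor whether it is Fredholm.
\end{proof}

Assumption {\bf (F)} of \cite{HS25} is not needed, as it follows from {\bf (H1)} and Lemma \ref{morse}.

\subsubsection{Quadratic Schr\"odinger Systems}

Consider $-\phi''+U\phi=(\lambda Q_1+\lambda^2Q_2)\phi$, where $U$ is Hermitian and locally integrable and $Q_1,Q_2$ are Hermitian and bounded. For $y=(\phi,\phi')$ we have
\[
\BB(\cdot;\mu)-\BB(\cdot;\lambda)=(\mu-\lambda)\diag\big(Q_1+(\lambda+\mu)Q_2,\,0\big).
\]
So {\bf (H1)} and {\bf (H2)} hold with $W=\diag(I_n,0)$, provided that $Q_1+2\lambda Q_2$ is uniformly positive for each $\lambda$ in the \emph{interior} of $I$.

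In the example of \cite[Section 7.2.1]{HS25}, the interval is $(0,\infty)$, $U=-\gamma/x$, $Q_1\ge0$ and $Q_2=-1$. We may take $I=(-\infty,0]$. The endpoint $0$ is limit-circle and $\infty$ is limit-point. Theorem \ref{one-sided-theorem} thus gives an exact count for all $\lambda_1<\lambda_2\le0$, including the threshold $\lambda_2=0$.

\subsection{Specific Applications}

\subsubsection{Sharpness of the Bounds}

Consider $-\phi''=\lambda\phi$, with $\lambda_j=-k_j^2$ and $k_1>k_2>0$.

On $\mathbb R$ we have $\cN((\lambda_1,\lambda_2))=0$. The Wronskian of $\cosh k_1x$ and $\sinh k_2x$ vanishes when $k_1\tanh(k_1x)\tanh(k_2x)=k_2$, which happens at exactly two points. So the upper bound in Theorem \ref{edge-theorem}(i) is attained.

On $(-L,L)$, impose $\phi'(\pm L)=\pm k\phi(\pm L)$ with $k_2<k<k_1$. The negative eigenvalues are $-s^2$, where $s\tanh sL=k$ or $s\coth sL=k$. For large $L$ this gives $\cN((\lambda_1,\lambda_2))=2=r_a+r_b$. The Wronskian of $e^{k_1x}$ and $e^{k_2x}$ has no zeros. So the lower bound is attained, and the limit-point hypothesis in Theorem \ref{edge-theorem}(ii) cannot be dropped. Direct sums give examples for every $n$.

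\subsubsection{Incompressible Ideal MHD}

The cylindrical model of \cite[Section 7.2.2]{HS25}, with $\mu_0\rho_0=1$, is
\begin{equation}\label{mhd}
-(P\phi')'+U\phi=0,\qquad 0<x<b<\infty,
\end{equation}
where
\[
P=\frac{x\,\Gamma}{m^2+k^2x^2},\qquad
U=\frac{\Gamma}{x}-\frac{4k^2B_\theta^2F^2}{x(m^2+k^2x^2)\Gamma}+R,\qquad
\Gamma=\lambda+F^2 .
\]
For the equilibrium considered there,
\[
B_\theta(x)=\frac{B_0\kappa x}{1+\kappa^2x^2},\qquad F(x)=\frac{F_0}{1+\kappa^2x^2},
\]
and $R$ is real analytic on $[0,\infty)$ and independent of $\lambda$. We assume that the real constants $m,k,\kappa,B_0,F_0$ are non-zero. With $y=(\phi,-P\phi')$, equation \eqref{mhd} takes the form \eqref{hammy} with $\BB=\diag(U,-1/P)$.

Numerical evidence for accumulation of eigenvalues at $\lambda_*=-F_0^2$ is given in \cite{HS25}. Theorem \ref{edge-theorem} yields a short proof. Other accumulation criteria for scalar problems nonlinear in $\lambda$ can be found in \cite{MSS,ST}, and the first of these also treats problems from MHD.

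\begin{proposition}
For any boundary conditions satisfying {\bf (H3)} with $W=x^{-1}I_2$, the pencil \eqref{mhd} has no essential spectrum in $I=(-\infty,\lambda_*)$, and its eigenvalues in $I$ accumulate at $\lambda_*$.
\end{proposition}

\begin{proof}
For $\lambda$ in a compact subset of $I$, the function $\Gamma$ is negative, bounded, and bounded away from zero on $[0,b]$. So $x\,\partial_\lambda\BB$ is bounded and uniformly positive, and {\bf (H1)} and {\bf (H2)} hold. Since $\Gamma(x;\lambda_*)<0$ for $x>0$, we have $\lambda_*\in\hat I$.

For $\lambda\in I$, the point $0$ is a regular singular point with exponents $\pm|m|$. The Frobenius solution $\phi_\lambda=x^{|m|}(1+O(x))$ satisfies
\[
\frac{P\phi_\lambda'}{\phi_\lambda}\to\frac{\lambda+F_0^2}{|m|}\qquad\text{as }x\to0 .
\]
These limits differ for different $\lambda$, so two such solutions have no crossing points near $0$. They have finitely many elsewhere, by Lemma \ref{morse} applied on an interval extending beyond $b$. By Theorem \ref{edge-theorem}(i), $\cN((\lambda_1,\lambda_2))<\infty$ whenever $\lambda_1<\lambda_2<\lambda_*$. Hence $I\cap\sess=\emptyset$.

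At $\lambda_*$ we have $\Gamma\sim-2F_0^2\kappa^2x^2$ as $x\to0$. Therefore
\[
-P\sim\frac{2F_0^2\kappa^2}{m^2}\,x^3,\qquad U\sim\frac{2k^2B_0^2}{m^2x}.
\]
The Euler equation $(x^3\psi')'+2x\psi=0$ has exponents $-1\pm i$. By Sturm comparison with it, a non-trivial real solution $\phi_*$ at $\lambda_*$ has infinitely many zeros near $0$. Between consecutive zeros, $P\phi_*'/\phi_*$ runs through the whole real line. It must therefore meet the function $P\phi_{\lambda_1}'/\phi_{\lambda_1}$ belonging to any fixed $\lambda_1\in I$, which is continuous and bounded near $0$. So these two solutions have infinitely many crossing points. Theorem \ref{edge-theorem}(i) gives $\cN((\lambda_1,\lambda_*))=\infty$ for every $\lambda_1<\lambda_*$.
\end{proof}

\appendix

\section{Appendix}

\begin{lemma}\label{index-lemma}
Let $q$ be a Hermitian form on a complex vector space $\cX$.

(i) The index is additive over $q$-orthogonal direct sums, and it is unchanged when $q$ is pulled back by a linear surjection.

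(ii) Suppose that $\cX$ is normed, $q$ is continuous, and the closure of a subspace $\cE$ has codimension at most $\delta$. Then $\ind q\le\ind q|_{\cE}+\delta$.

(iii) Suppose that $q$ vanishes on a subspace $\cX_0$ of finite dimension $k$, and that no non-zero element of $\cX_0$ is $q$-orthogonal to all of $\cX$. Let $\cX_1$ be the $q$-orthogonal complement of $\cX_0$. Then $\ind q=k+\ind q|_{\cX_1}$.
\end{lemma}

\begin{proof}
(i) A finite-dimensional subspace of a direct sum lies in a sum of finite-dimensional subspaces of the summands, so additivity follows from Sylvester's law of inertia. A surjection is injective on any negative subspace of the pulled-back form, and any negative subspace of $\cX$ can be lifted.

(ii) Intersecting a finite-dimensional negative subspace with $\overline{\cE}$ lowers its dimension by at most $\delta$. A sufficiently small perturbation of a basis of the intersection spans a negative subspace of $\cE$ of the same dimension.

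(iii) Choose a $k$-dimensional subspace $\cX_2$ that pairs non-degenerately with $\cX_0$. On $\cX_0\oplus\cX_2$ the form is non-degenerate and has a $k$-dimensional isotropic subspace, so its signature is $(k,k)$. Let $\mathcal Y$ be the $q$-orthogonal complement of this space. Then $\cX=(\cX_0\oplus\cX_2)\oplus\mathcal Y$ and $\cX_1=\cX_0\oplus\mathcal Y$. Now apply (i) to both decompositions.
\end{proof}

\end{document}
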